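# Continual Private Synthetic Data for All Time Windows at a Near-Optimal Rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bun, Gaboardi, Neunhoeffer and Zhang showed how to continually release ρ-zCDP synthetic longitudinal records that preserve all length-$k$ window frequencies over $T$ rounds. For error $\alpha$, their dataset needs about $2^k\sqrt{k+\log T}\cdot\sqrt{T/\rho}/\alpha$ individuals. We remove the dependence on $k$, and the $\log T$. A polynomial-time algorithm preserves the windows of all lengths simultaneously with $O(\log^{5/2}(1/\alpha)\sqrt{T/\rho}/\alpha)$ individuals. We also prove a new lower bound, which shows that a factor $\log^{1/2}(1/\alpha)$ is necessary. The main tool is a deterministic online rounding theorem in which estimation errors do not accumulate over time.

## 1. Introduction

### Model

We use the model of [BGNZ]. A dataset $D$ consists of $n$ records $x_1,\dots,x_n\in\{0,1\}^T$. In round $t$, a *synthesizer* receives the $t$-th bit of each record. It then irrevocably appends one bit to each of $m$ synthetic records, which form the dataset $\hat D$. The number $m$ stays fixed and may differ from $n$.

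The synthesizer is *ρ-zCDP* if, whenever $D$ and $D'$ differ in one entire record, the Rényi divergence of each order $\zeta>1$ between the two output distributions is at most $\rho\zeta$.

For a word $w$ with $|w|\le t$, let $q^t_w(D)$ be the fraction of records with $x^{t-|w|+1}\cdots x^t=w$. A synthesizer is *$(\alpha,\beta)$-accurate for length $k$* if, on every input, with probability at least $1-\beta$,
$$|q^t_w(\hat D)-q^t_w(D)|\le\alpha\qquad\text{for all } k\le t\le T,\ w\in\{0,1\}^k .$$
Accuracy for a set of lengths means that these inequalities hold for all those lengths simultaneously. Write
$$n_0=\frac{\sqrt{T/\rho}}{\alpha}.$$

### Previous results

The main theorem of [BGNZ] (Theorem 3.2 and its corollary) gives synthetic data whose error on $q^t_w$ is
$$O\!\left(\big(1+2^kq^t_w(D)\big)\frac{\sqrt{T(k+\log(T/\beta))/\rho}}{n}\right).$$
So $n=O\big(2^k\sqrt{k+\log(T/\beta)}\;n_0\big)$ suffices. The factor $2^k$ comes from padding all $2^k$ histogram bins with fake records. An analyst can remove it by subtracting the padding, but the resulting numbers may be negative, so they need not be the frequencies of any dataset. For constant $k$, [BGNZ] quote the lower bound $n=\Omega(n_0)$ from [BS]. I know of no later improvement of either bound.

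Related work treats different problems. Bernardini, Bille, Gørtz and Steiner [BBGS] obtain near-optimal private counts of substrings of all lengths, but they work offline and produce no records. He, Vershynin and Zhu [HVZ] generate synthetic data online from a stream of new data points.

### New results

Throughout, $C$ and $c_0$ denote positive absolute constants.

**Theorem 1 (upper bounds).** Let $\alpha,\beta\in(0,1/2]$ and $\rho>0$.

**(a)** If $n\ge C\log^{5/2}(1/\alpha)\sqrt{\log(2/\beta)}\;n_0$, there is a ρ-zCDP synthesizer that is $(\alpha,\beta)$-accurate for all lengths $1,\dots,T$. It outputs $m=O(\alpha^{-1}\log(1/\alpha))$ records and runs in time $\mathrm{poly}(n,T,1/\alpha)$.

**(b)** If $n\ge Ck^2\sqrt{\log(2/\beta)}\;n_0$, there is a ρ-zCDP synthesizer that is $(\alpha,\beta)$-accurate for all lengths $1,\dots,k$. It outputs $m=n$ records and runs in time $\mathrm{poly}(n,T,2^k)$.

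Both guarantees hold for the synthetic records themselves, with no debiasing. Running times count real arithmetic and noise sampling at unit cost.

**Theorem 2 (lower bound).** Let $\rho\le1$, $1\le k\le T/3$ and $1/n\le\alpha<1/2$. Put $L=\min\{k,\log_2(1/\alpha)\}$. Every ρ-zCDP synthesizer that is $(\alpha,1/3)$-accurate for length $k$ has $n\ge c_0\sqrt L\;n_0$.

For $\beta=1/3$, in the range of Theorem 2, the bounds on $n/n_0$ compare as follows.

| | Previous | This paper |
|---|---|---|
| Upper bound | $2^k\sqrt{k+\log T}$ | $\min\{k^2,\ \log^{5/2}(1/\alpha)\}$ |
| Lower bound | $1$ | $\min\{k,\ \log(1/\alpha)\}^{1/2}$ |

Thus the sample complexity is $L^{\Theta(1)}n_0$ up to constants. It is determined up to a constant factor whenever $k$ or $\alpha$ is constant. The exact exponent of $L$, which lies between $1/2$ and $5/2$, remains open.

When $k\le T/2$ and $k+\log T\gg\min\{k^4,\log^5(1/\alpha)\}$, our bound also beats the bound of [BGNZ] for their debiased numbers. Outside this range those numbers can be more accurate by a power of $L$.

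Theorem 1(a) rests on the following non-private statement. The queries it uses are defined in Section 3.

**Theorem 3 (online rounding).** There is a deterministic algorithm that maintains $m$ synthetic records and, in each round, asks for $O(m^2)$ averages over the data seen so far. If every answer is within $1/m$ of the truth, then
$$|q^t_w(\hat D)-q^t_w(D)|\le\frac{56\log_2(2m)}{m}\qquad\text{for all } t \text{ and } w.$$
The errors in the answers may be adversarial, and the bound does not depend on $T$.

**Idea of the proof.** Order histories by their most recent bits, as in the positional Burrows–Wheeler transform [Dur]. Every window is then an interval. We allow an interval of true mass $x$ to lack a number of synthetic points that is a concave, logarithmic function of $x$. If all synthetic points of an interval receive the same next bit, the interval inherits its bound with no loss. Concavity gives all other intervals enough slack to absorb the new estimation error.

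## 2. A splitting lemma

Fix $m$, and put $\eta=14$ and $b=3\eta\log_2(2m)$. Theorem 3 is trivial if $m<b$, so assume $m\ge b$. Define
$$\omega(x)=\begin{cases}x,&x\le b,\\ b+\eta\log_2(x/b),&x\ge b,\end{cases}\qquad f(x)=x-\omega(x),\qquad W=\omega(2m).$$
The function $\omega$ is concave and nondecreasing. The function $f$ is convex, vanishes for $x\le b$, and has slope at least $1/2$ for $x>b$. We need two inequalities:
$$\omega(x+\eta)-\eta\ \ge\ \omega(x/2)\qquad(x\ge0),\tag{1}$$
$$b-\eta\ \ge\ \tfrac34W.\tag{2}$$
For $x\ge2b$, inequality (1) follows from $\omega(x)-\eta=\omega(x/2)$. On $[0,2b]$ its left side is concave, its right side is linear, and it holds at both endpoints. Inequality (2) follows from $W=\frac43b-\eta\log_2b$.

A *block* is a set of integers $(i,j]$ with $0\le j-i\le2m$. For a sequence $a$, write $a(I)=\sum_{i\in I}a(i)$.

**Lemma 4.** Let $a_0,a_1:\mathbb Z\to[0,\infty)$ have period $2m$, and let $a=a_0+a_1$ sum to $2m$ over a period. Suppose $|I|\ge f(a(I))$ for every block $I$.

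Then there are $p_0,p_1:\mathbb Z\to[0,1]$ of period $2m$, with $p_0+p_1=1$, such that $p_c$ and $a_c$ have the same sum over a period and
$$p_c(I)\ \ge\ Q_c(I):=\min\{|I|,\ f(a_c(I)+\eta)\}$$
for every block $I$ and each $c\in\{0,1\}$.

The shift by $\eta$ in the conclusion is the slack that will absorb estimation errors.

**Proof.** *Step 1: reduction to shortest walks.* Form a directed graph on $\mathbb Z$. Each nonempty block $I=(i,j]$ gives an arc $i\to j$ of colour 0 and an arc $j\to i$ of colour 1. For $c\in\{0,1\}$, define the cost of an arc over $I$ by
$$\mathrm{cost}_c=\begin{cases}a_c(I)-Q_c(I)&\text{if the arc has colour }c,\\ |I|-a_c(I)-Q_{1-c}(I)&\text{otherwise.}\end{cases}$$
Costs add along walks. The construction is symmetric under swapping the colours and reflecting $\mathbb Z$.

Choose $\Phi$ with $\Phi(j)-\Phi(i)=a((i,j])-(j-i)$. It is periodic. By hypothesis, $\Phi(j)-\Phi(i)\le\omega(a((i,j]))\le W$ for every block, so any two values of $\Phi$ differ by at most $W$. For a walk $P$ from $u$ to $v$,
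$$|\mathrm{cost}_0(P)-\mathrm{cost}_1(P)|=|\Phi(v)-\Phi(u)|\le W.\tag{3}$$

It suffices to show that $\mathrm{cost}_0$ is bounded below on all walks. Indeed, let $z(v)$ be its infimum over walks ending at $v$. Then $z$ is finite and periodic, and $z(\text{head})-z(\text{tail})\le\mathrm{cost}_0$ on every arc. Put
$$p_0(j)=a_0(j)-z(j)+z(j-1),\qquad p_1=1-p_0 .$$
The two arcs over $I$ give $p_0(I)\ge Q_0(I)$ and $p_1(I)\ge Q_1(I)$. Singleton blocks give $p_c\ge0$, and the periodicity of $z$ gives the period sums.

*Step 2: walks using one colour.* Call an arc of colour $c$ over $I$ *active* if $Q_c(I)>0$, and *idle* otherwise. Every arc of colour $c$ satisfies, by (1),
$$\mathrm{cost}_c\ \ge\ \omega(a_c(I)+\eta)-\eta\ \ge\ \omega(a_c(I)/2).\tag{4}$$
If the arc is active, then $a_c(I)+\eta>b$. In that case (4) and (2) give $\mathrm{cost}_c\ge\frac34W$.

We prove two claims.

- **(A)** A walk with no active arc of colour $1-c$ has $\mathrm{cost}_c\ge-W$.
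- **(B)** A walk with no active arc has $\mathrm{cost}_0\ge0$ or $\mathrm{cost}_1\ge0$.

By symmetry, take $c=0$ in (A). Let the walk $P$ go from $u$ to $v$. Write $h(I)=a_0(I)-|I|$, and choose $H$ with $H(j)-H(i)=h((i,j])$. Then
$$\mathrm{cost}_0(P)=H(v)-H(u)+\sum_{\text{colour-0 arcs of }P}\big(|I|-Q_0(I)\big),\tag{5}$$
and every term of the sum is nonnegative. If $v\le u$, then $H(v)-H(u)\ge\Phi(v)-\Phi(u)\ge-W$, as required.

If $v>u$, the blocks of the colour-0 arcs cover $(u,v]$. Take a minimal subcover $I_1,\dots,I_r$, ordered from left to right. Put $J_s=I_s\cap I_{s+1}$ for $0<s<r$. Let $J_0$ be the part of $I_1$ to the left of $(u,v]$, and let $J_r$ be the part of $I_r$ to its right. These blocks may be empty. By minimality, $J_{s-1}$ and $J_s$ are disjoint subsets of $I_s$. Also
$$H(v)-H(u)=\sum_{s=1}^rh(I_s)-\sum_{s=0}^rh(J_s).$$
The hypothesis gives $|J_s|\ge f(a_0(J_s))$, that is, $h(J_s)\le\omega(a_0(J_s))$. By (4) and concavity,
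$$a_0(I_s)-Q_0(I_s)\ \ge\ \tfrac12\omega(a_0(J_{s-1}))+\tfrac12\omega(a_0(J_s)).$$
Keeping only the terms for $I_1,\dots,I_r$ in (5), we obtain
$$\mathrm{cost}_0(P)\ge\sum_{s=1}^r\big(a_0(I_s)-Q_0(I_s)\big)-\sum_{s=0}^r\omega(a_0(J_s))\ge-\tfrac12\omega(a_0(J_0))-\tfrac12\omega(a_0(J_r))\ge-W.$$
This proves (A).

For (B), suppose all arcs are idle and $v\ge u$. The sum in (5) is at least $v-u$, so $\mathrm{cost}_0(P)\ge a_0((u,v])\ge0$. Symmetrically, $\mathrm{cost}_1(P)\ge0$ if $v\le u$.

*Step 3: arbitrary walks.* Group the active arcs of a walk, in order, into maximal runs of the same colour. Consider a run of colour $c$, and the subwalk from its first active arc to its last. If this subwalk is a single arc, it has $\mathrm{cost}_c\ge\frac34W$. Otherwise, applying (A) between the first and last arcs gives $\mathrm{cost}_c\ge2\cdot\frac34W-W$. In both cases $\mathrm{cost}_c\ge W/2$.

Consecutive runs have different colours and are separated by an idle stretch, possibly empty. By (B), this stretch has $\mathrm{cost}_c\ge0$ for some $c$. Attach it to the neighbouring run of colour $c$.

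Apart from an initial and a final idle stretch, the walk now consists of pieces of alternating colours. Each piece of colour $c$ has $\mathrm{cost}_c\ge W/2$. By (3), their values of $\mathrm{cost}_0$ are alternately at least $W/2$ and at least $-W/2$, so they total at least $-W/2$. By (A), each of the two outer stretches costs at least $-W$. Hence every walk has $\mathrm{cost}_0\ge-5W/2$. ∎

## 3. Proof of Theorem 3

### Histories as intervals

Let $U=(0,1)$. For a word $w=w_1\cdots w_j$, let $\Gamma(w)\subseteq U$ be the open interval of length $2^{-j}$ whose left endpoint has binary expansion $0.w_jw_{j-1}\cdots w_1$. Represent the real data after round $t$ by
$$\mu=\frac mn\sum_{i=1}^n\mathrm{Unif}\big(\Gamma(x_i^1\cdots x_i^t)\big).$$
This measure has mass $m$ and no atoms.

Represent synthetic record $\ell$ by a point that starts at $(\ell-\frac12)/m$. When the bit $c$ is appended to the record, the point moves by $y\mapsto(y+c)/2$. The $m$ points remain distinct, and each lies in the interval $\Gamma$ of its own history. Let $\nu$ be their counting measure. Then
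$$q^t_w(D)=\mu(\Gamma(w))/m,\qquad q^t_w(\hat D)=\nu(\Gamma(w))/m.\tag{6}$$

### The invariant

Call an open interval $I\subseteq U$ an *end interval* if 0 or 1 is one of its endpoints, and *inner* otherwise. Put
$$\phi_I(x)=\begin{cases}f(x)-1,&I\text{ inner},\\ \frac12\big(f(2x)-1\big),&I\text{ an end interval}.\end{cases}$$
By convexity, the second expression is at least the first. Say that $(\mu,\nu)$ is *balanced* if
$$\nu(I)\ge\phi_I(\mu(I))\qquad\text{for every open interval } I\subseteq U.$$
Equivalently, the *deficit* $\mu(I)-\nu(I)$ is at most $1+\omega(\mu(I))$ for inner intervals, and at most $\frac12(1+\omega(2\mu(I)))$ for end intervals.

By concavity, two end intervals of masses $x,x'$ that satisfy their bounds have total deficit at most
$$1+\tfrac12\big(\omega(2x)+\omega(2x')\big)\le1+\omega(x+x').\tag{7}$$

The initial pair is balanced, because its deficits are at most 1, and at most $1/2$ on end intervals.

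In a balanced pair, every interval $I=(u,v)$ has deficit at most $1+W$. Moreover, $\nu(I)-\mu(I)$ is at most the total deficit of $(0,u)$ and $(v,1)$, which is at most $1+W$ by (7). By (2), $1+W\le\frac43b=56\log_2(2m)$. In view of (6), it remains to keep the pair balanced.

### One round of the algorithm

Write $\mu=\mu_0+\mu_1$, where $\mu_c$ comes from the individuals whose next bit is $c$. Let $y_1<\dots<y_m$ be the synthetic points. A *grid interval* is an open interval with endpoints in $\{0,y_1,\dots,y_m,1\}$.

1. For each $c\in\{0,1\}$ and each grid interval $I$, ask for the average $\mu_c(I)/m$. This gives numbers $\hat\mu_c(I)$ with $|\hat\mu_c(I)-\mu_c(I)|\le1$.
2. Let $c^*$ minimize $\hat\mu_c(U)$. Set $m_{c^*}=\lceil\hat\mu_{c^*}(U)+1\rceil$ and $m_{1-c^*}=m-m_{c^*}$.
3. Colour the synthetic points 0 and 1 so that the counting measures $\nu_0,\nu_1$ of the two colours satisfy
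$$\nu_c(U)=m_c,\qquad \nu_c(I)\ge\min\big\{\nu(I),\ \lceil\phi_I(\hat\mu_c(I)+1)\rceil\big\}\tag{8}$$
for each $c$ and every grid interval $I\ne U$.
4. Append to each synthetic record its colour.

If the answers are inaccurate and no colouring satisfies (8), the algorithm appends zeros.

Let $R_i$ be the number of points of colour 0 among $y_1,\dots,y_i$, with $R_0=0$. The conditions (8) and $0\le R_i-R_{i-1}\le1$ all have the form $R_j-R_i\le\text{integer}$. Taking floors turns any real solution of such a system into an integer solution. The Bellman–Ford algorithm finds one in time $O(m^3)$.

When the answers are accurate, step 2 ensures
$$0\le m_{c^*}-\mu_{c^*}(U)\le3,\qquad \mu_{1-c^*}(U)\ge m/2-1.\tag{9}$$

**Lemma 5.** If $(\mu,\nu)$ is balanced and the answers are accurate, a colouring satisfying (8) exists.

**Proof.** It suffices to find a fractional colouring. By (9), we can move mass at most 3 from $\mu_{1-c^*}$ to $\mu_{c^*}$ to obtain nonnegative measures $\mu_0',\mu_1'$ with
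$$\mu_0'+\mu_1'=\mu,\qquad\mu_c'(U)=m_c,\qquad\mu_c(I)\le\mu_c'(I)+3 .$$
Extend all measures to $\mathbb R$ so that they are even and have period 2. Enumerate the extended synthetic points in increasing order as $(u_i)_{i\in\mathbb Z}$. Put $a_c(i)=\mu_c'((u_{i-1},u_i))$.

We check the hypothesis of Lemma 4. A nonempty block $(i,j]$ corresponds to the interval $K=(u_i,u_j)$, with $j-i=\nu(K)+1$. So we need the deficit of $K$ to be at most $1+\omega(\mu(K))$. If $K$ contains no integer, it is a copy of an interval in $U$, and balance gives the bound. Otherwise the integers cut $K$ into two copies of end intervals and some copies of $U$. The copies of $U$ have deficit zero, so (7) gives the bound.

Apply Lemma 4, and regard $p_c(i)$ as a mass placed at $u_i$. Omitting the point $u_j$ loses mass at most 1, so for $0<j-i\le2m$,
$$p_c(K)\ge\min\{\nu(K),\ f(\mu_c'(K)+14)-1\}.\tag{10}$$
This family of inequalities is invariant under reflection about 0. By averaging $p_c$ with its reflection, we may assume it is even. Then $p_c(U)=m_c$.

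For an inner grid interval $I$, apply (10) to $K=I$. For an end grid interval $I\ne U$, apply it to the interval formed by $I$ and its reflection about the endpoint 0 or 1, and divide by 2. In both cases,
$$p_c(I)\ge\min\{\nu(I),\ \phi_I(\mu_c'(I)+7)\}.$$

Put $x=\hat\mu_c(I)+1$, so that $x\le\mu_c'(I)+5$. If $\phi_I(x)\le0$, the constraint in (8) is vacuous. Otherwise $\phi_I$ has slope at least $1/2$ to the right of $x$, and
$$\lceil\phi_I(x)\rceil\le\phi_I(x+2)\le\phi_I(\mu_c'(I)+7).$$
Thus $(p_0,p_1)$ satisfies (8). ∎

**Lemma 6.** Under the same assumptions, any colouring satisfying (8) makes the next pair balanced.

**Proof.** We first show that, for each $c$ and every open interval $I\subseteq U$,
$$\nu_c(I)\ge\phi_I(\mu_c(I)).\tag{11}$$
For a grid interval $I\ne U$, both terms of the minimum in (8) are at least $\phi_I(\mu_c(I))$. For the first term this follows from balance, and for the second from accuracy. For $I=U$, the deficit is at most $\min\{3,\mu_c(U)\}\le\frac12\omega(2\mu_c(U))$, by (9). Any other open interval lies in a grid interval containing the same synthetic points, and that grid interval is an end interval whenever $I$ is. This proves (11).

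The next pair consists of a scaled copy of $(\mu_0,\nu_0)$ on $(0,\frac12)$ and a scaled copy of $(\mu_1,\nu_1)$ on $(\frac12,1)$. Let $K\subseteq U$ be an open interval. There are three cases.

*Case 1: $K$ lies in one half.* The bound follows from (11). If $K$ is an end interval, it is the copy of an end interval.

*Case 2: $K$ is inner and contains $1/2$.* Then $K$ is made of one end interval of each colour, and (11) and (7) give the bound.

*Case 3: $K$ is an end interval and contains $1/2$.* Then $K$ is made of all of $U$ in some colour $c$, with mass $X=\mu_c(U)$, and an end interval in the other colour, with mass $x\le m-X$. By (11), its deficit is at most
$$(X-m_c)+\tfrac12(1+\omega(2x)).$$
We need this to be at most $\frac12(1+\omega(2x+2X))$. If $c=c^*$, this holds because $X\le m_c$. Otherwise (9) gives $X-m_c\le3$ and $X\ge m/2-1$. By concavity and $m\ge b\ge42$,
$$\omega(2x+2X)-\omega(2x)\ \ge\ \omega(2m)-\omega(m+2)=14\log_2\frac{2m}{m+2}\ \ge\ 6,$$
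which suffices. ∎

Lemmas 5 and 6 prove Theorem 3 by induction on the round.

## 4. Private estimates without a union bound over time

Splitting the privacy budget evenly and taking a union bound would cost a factor $\sqrt{\log T}$. We avoid this by correcting bad answers with the sparse vector technique. That idea is due to Steinke and Ullman [SU], and its iterated form to Ghazi, Kumar and Manurangsi [GKM]. The algorithm of [GKM] permutes the queries, so it is offline. Dagan and Kur [DK] avoid the union bound online under $(\varepsilon,\delta)$-DP, using bounded noise. We need an online zCDP version, which we prove here.

We use the following published facts.

- **Gaussian noise and composition** [BS]. Adding independent $N(0,\Delta^2/2\rho')$ noise to the coordinates of a vector of $\ell_2$-sensitivity $\Delta$ is $\rho'$-zCDP. An $\varepsilon$-DP mechanism is $\varepsilon^2/2$-zCDP. The zCDP parameters add under adaptive composition.
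- **Concurrent composition** [Lyu, Corollary 1]. For interactive mechanisms with finite message spaces, the zCDP parameters also add when queries to the mechanisms are interleaved.
- **AboveThreshold** [DR, Theorem 3.23]. Draw $Z\sim\mathrm{Lap}(2/\varepsilon)$. For adaptively chosen sensitivity-1 queries $g$, draw a fresh $\xi\sim\mathrm{Lap}(4/\varepsilon)$ and report whether $g(D)+\xi\ge\tau+Z$. Stop at the first positive report. This mechanism is $\varepsilon$-DP.

**Lemma 7.** In each of $T$ rounds, a finite family of sensitivity-1 queries is chosen as a function of the earlier answers. Let $K\ge1$. Suppose that for each such family and each $\rho'>0$ there is a $\rho'$-zCDP mechanism $M(\rho')$ with finite range whose maximum error satisfies
$$\Pr\big[\mathrm{err}>K\sqrt{u/\rho'}\big]\le e^{-u}\qquad\text{for all } u\ge1.\tag{12}$$
Then there is an online ρ-zCDP mechanism whose error, with probability at least $1-\beta$, is $O\big(K\sqrt{T\log(2/\beta)/\rho}\big)$ in every round.

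**Proof.** Let $s=C\ln(2/\beta)$ and $\pi_r=\exp(-s2^r)$ for $r\ge0$. For $r\ge1$, put $T_r=\lfloor T/(s32^r)\rfloor$. Let $R\ge0$ be the number of indices $r\ge1$ with $T_r\ge1$. Put $\tau_0=K\sqrt{2sT/\rho}$, and for $1\le r\le R$ put
$$\rho_r=\rho2^{-r-2},\qquad\varepsilon_r=\sqrt{2\rho_r/T_r},\qquad\gamma_r=4s2^r/\varepsilon_r,\qquad\tau_r=\tau_{r-1}+2\gamma_r.$$
Since $\gamma_r\le4\sqrt2\cdot2^{-r}\sqrt{sT/\rho}$, we have $\tau_R=O(K\sqrt{sT/\rho})$.

*The mechanism.* In each round, stage 0 draws a candidate answer from $M(\rho/2T)$. The candidate goes through stages $1,\dots,R$, and the result is released.

Stage $r$ tests the error of its candidate, which is a sensitivity-1 query. It uses a running instance of AboveThreshold with parameter $\varepsilon_r$ and threshold $\tau_{r-1}+\gamma_r$. On a negative report, the candidate passes unchanged. On a positive report, called a *flag*, the stage replaces the candidate by a fresh draw from $M(\rho_r/T_r)$ and starts a new instance. If stage $r$ ever raises its $T_r$-th flag, the mechanism halts and outputs zeros from then on.

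*Privacy.* Stage 0 costs $\rho/2$. Stage $r$ costs at most $\rho_r$ for its tests and $\rho_r$ for its fresh draws. The total is at most ρ.

*False flags.* Fix a stage $r\ge1$, and let $Z$ be its current threshold noise. Note that $\mathbb E e^{\pm\varepsilon_rZ/4}=4/3$. Given $Z$, a candidate with error at most $\tau_{r-1}$ is flagged with probability at most $\frac12\pi_re^{-\varepsilon_rZ/4}$. This is a decreasing function of $Z$.

Condition on all candidates and reports so far. The conditional density of $Z$ is proportional to its prior density times the probabilities of the earlier negative reports of this instance. Those probabilities increase with $Z$. By Chebyshev's association inequality, the conditioning cannot increase the mean of a decreasing function of $Z$. So the conditional probability of such a flag is at most $\pi_r$.

*Missed errors.* Given $Z$, a candidate with error above $\tau_r$ passes with probability at most $p=\Pr[\xi<Z-\gamma_r\mid Z]$. The expected number of such passes in one instance is therefore at most $p/(1-p)$. For the Laplace distribution,
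$$\frac p{1-p}\le2e^{\varepsilon_r(Z-\gamma_r)/4}.$$
Averaging over $Z$ gives at most $3\pi_r$ such passes per instance. By (12), a fresh draw at stage $r$ has error above $K\sqrt{s2^rT_r/\rho_r}$ with probability at most $\pi_r$, and this quantity is at most $\tau_0$.

*Conclusion.* Let $B_r$ count the rounds in which stage $r$ hands on a candidate with error above $\tau_r$. The last paragraph and (12) give $\mathbb EB_r\le4T\pi_r$ for $0\le r\le R$. The expected number of flags at stage $r$ is therefore at most $\mathbb EB_{r-1}+T\pi_r\le5T\pi_{r-1}$. By Markov's inequality, the probability of halting or of releasing an answer with error above $\tau_R$ is at most
$$\sum_{r=1}^R\frac{5T\pi_{r-1}}{T_r}+4T\pi_R\ \le\ \sum_{r\ge1}10s\,32^re^{-s2^{r-1}}\ \le\ \beta$$
for $C$ large enough. Here we used $T/T_r\le2s32^r$ and $T<s32^{R+1}$. ∎

In our applications the true answers lie in $[0,n]$. To obtain a finite range, we clip the noisy answers to $[0,n]$ and round them to multiples of $1/\sqrt{\rho'}$. This increases $K$ by at most 1.

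## 5. Proof of Theorem 1

### Part (a)

Choose $m=O(\alpha^{-1}\log(1/\alpha))$ with $56\log_2(2m)/m\le\alpha$, and run the algorithm of Section 3. In each round it needs the sensitivity-1 quantities $\frac nm\mu_c(I)$ to within $n/m$. The grid intervals are determined by the earlier answers, and the quantities depend only on bits already received.

We estimate them with the binary tree mechanism [DNPR, CSS]. The synthetic points cut $U$ into $m+1$ gaps, which gives $2(m+1)$ pairs (next bit, gap). Place these pairs in order at the leaves of a complete binary tree with $h=O(\log m)$ levels, adding empty leaves if needed.

Each individual contributes a probability vector to each level. So the vector of node totals has $\ell_2$-sensitivity at most $\sqrt{2h}$, and adding $N(0,h/\rho')$ noise to each node is $\rho'$-zCDP. Each of the $O(m^2)$ queries is a sum of at most $2h$ nodes, so its error is Gaussian with variance at most $2h^2/\rho'$. A union bound gives (12) with $K=O(\log^{3/2}m)$.

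By Lemma 7, with probability at least $1-\beta$ all errors are
$$O\big(\log^{3/2}m\cdot\sqrt{T\log(2/\beta)/\rho}\big).$$
Under the hypothesis on $n$, this is at most $n/m$. Theorem 3 then gives accuracy. The synthetic records are a function of the private answers, so they are ρ-zCDP. ∎

### Part (b)

In round $t$, put $\ell=\min\{k,t\}$ and estimate the counts $nq_w^t(D)$ for all words with $1\le|w|\le\ell$. There are fewer than $2^{k+1}$ counts, and their joint $\ell_2$-sensitivity is at most $\sqrt{2k}$. Gaussian noise therefore gives (12) with $K=O(k)$. By Lemma 7, with probability at least $1-\beta$ all errors are at most a known bound
$$\lambda=O\big(k\sqrt{T\log(2/\beta)/\rho}\big).$$

Find a multiset $E$ of $n$ words of length $\ell$ whose suffix counts are all within $\lambda$ of the estimates. This can be done by propagating feasible integer ranges up the tree of suffixes. If no such multiset exists, append zeros. On the good event the true windows qualify, so $E$ exists, and its suffix counts are within $2\lambda$ of the truth.

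Remove the last bit of each word of $E$, and match the truncated words to the $n$ synthetic records greedily. For $j=\ell-1,\ell-2,\dots,0$, match as many remaining pairs as possible that agree in their last $j$ bits. Append to each record the bit removed from its partner.

Let $e_j^t$ be the largest error of the synthetic data, in counts, over words of length $j$ at time $t$. Then $e_0^t=0$. Fix $w$ of length $j<\ell$. Suppose that, before the update, $u$ synthetic records and $v$ truncated words end in $w$. Then $|u-v|\le e_j^{t-1}+4\lambda$.

The greedy rule creates exactly $\min\{u,v\}$ pairs in which both members end in $w$. So, for each bit $c$, the new synthetic count of $wc$ differs from its count in $E$ by at most $|u-v|$. Hence
$$e_{j+1}^t\le e_j^{t-1}+6\lambda .$$
All errors are therefore at most $6k\lambda$, which is at most $\alpha n$. Privacy again follows by post-processing. ∎

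## 6. Proof of Theorem 2

Put $\lambda=\alpha n\ge1$. We use group privacy [BS]: if two datasets differ in at most $g$ records, the KL divergence between the outputs is at most $\rho g^2$.

### Step 1: bounded $L$

This step is the packing argument of [BS]. Let $g=\lfloor2\lambda\rfloor+1\le\min\{n,3\lambda\}$. For $x\in\{0,1\}^T$, let $D_x$ consist of $g$ copies of $x$ and $n-g$ all-zero records.

If $x\ne x'$, they differ on some length-$k$ window, and one of them has a nonzero pattern there. The frequencies of this pattern in $D_x$ and $D_{x'}$ differ by $g/n>2\alpha$. So the $2^T$ events "the output is accurate for $D_x$" are disjoint.

One of these events has probability at most $2^{-T}$ on the all-zero input, and at least $2/3$ on its own input. Since $T\ge3$,
$$9\rho\lambda^2\ge\rho g^2\ge\big(\tfrac23T-1\big)\ln2\ge\tfrac13T\ln2 .$$
This proves the theorem when $L$ is at most any fixed constant. From now on, assume that $J=\lfloor L/4\rfloor$ exceeds a sufficiently large constant.

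### Step 2: shorter windows must be accurate on average

Let $\mathcal T=\{k,\dots,T-k\}$ and $T'=|\mathcal T|\ge T/3$. We claim that for every input $D$, every $t\in\mathcal T$ and every $j\le k$, with probability at least $2/3$,
$$\sum_{w\in\{0,1\}^j}|q_w^t(\hat D)-q_w^t(D)|\le2^{j+1}\alpha.\tag{13}$$
The output through round $t$ does not depend on later input, so we may assume all input bits after round $t$ are zero. On the event of accuracy, every $w\in\{0,1\}^j$ then satisfies
$$q_w^t(\hat D)\ \ge\ q^{t+k-j}_{w0^{k-j}}(\hat D)\ \ge\ q^{t+k-j}_{w0^{k-j}}(D)-\alpha\ =\ q_w^t(D)-\alpha .$$
Both frequency vectors sum to 1, so (13) follows.

### Step 3: the output correlates with some record

We use a correlation statistic in the style of fingerprinting arguments [BUV]. Set
$$g=\lceil\lambda/J\rceil,\qquad N=\lfloor n/g\rfloor,\qquad\kappa=\frac1{32\lambda},\qquad\delta=\kappa g .$$
Since $g\le2\lambda$ and $\alpha\le2^{-4J}$, we have $N\ge2^{4J-1}$ and $\frac1{32J}\le\delta\le\frac1{16}$.

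Let $X_1,\dots,X_N$ be independent and uniform in $\{0,1\}^T$. Let $D$ contain $g$ copies of each, and let its remaining records be zero. For $t\in\mathcal T$, $2\le j\le J$ and $w\in\{0,1\}^{j-2}$, define
$$\psi_{t,w}(x)=(-1)^{x^{t-j+1}+x^t}\,\mathbf 1[x^{t-j+2}\cdots x^{t-1}=w],$$
$$e_{t,w}=\frac nm\sum_{\hat x\in\hat D}\psi_{t,w}(\hat x)-\sum_{x\in D}\psi_{t,w}(x).$$

Fix $t$ and $j$. By (13), with probability at least $2/3$ the average of $|e_{t,w}|$ over $w$ is at most $8\lambda$. Using $\cos y\ge1-|y|$ on that event and $\cos y\ge-1$ off it,
$$\mathbb E\Big[2^{2-j}\sum_w\cos(\kappa e_{t,w})\Big]\ge\frac23\cdot\frac34-\frac13=\frac16.\tag{14}$$

Define
$$S_i=\sum_{t,j,w}\psi_{t,w}(X_i)\,A^{(i)}_{t,w},\qquad A^{(i)}_{t,w}=\sin\big(\kappa e_{t,w}+\delta\psi_{t,w}(X_i)\big).$$
The explicit dependence on $X_i$ cancels inside the sine. So $A^{(i)}_{t,w}$ is a function of $\hat D$ and $X_{-i}=(X_{i'})_{i'\ne i}$ alone.

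Since $\psi\in\{0,\pm1\}$,
$$\psi\sin(\kappa e+\delta\psi)=\psi\sin(\kappa e)\cos\delta+\psi^2\cos(\kappa e)\sin\delta .$$
The averages over $i$ of $\psi_{t,w}(X_i)$ and of $\psi_{t,w}(X_i)^2$ have means $0$ and $2^{2-j}$ respectively. Each has variance at most $2^{2-j}/N$. Together with (14), this shows that each pair $(t,j)$ contributes at least
$$\frac{\sin\delta}6-2\cdot2^{j-2}\sqrt{2^{2-j}/N}\ \ge\ \frac\delta{12}-2^{(1-3J)/2}\ \ge\ \frac\delta{24}$$
to $\frac1N\sum_i\mathbb ES_i$. Hence for some $i$,
$$\mathbb ES_i\ge JT'\delta/48.\tag{15}$$

### Step 4: privacy limits the correlation

Let $X$ be uniform in $\{0,1\}^T$, and let $S=\sum_{t,j,w}A_{t,w}\psi_{t,w}(X)$ for fixed coefficients $A_{t,w}\in[-1,1]$. We claim that
$$\mathbb Ee^{\theta S}\le\exp(2\theta^2JT')\qquad\text{for }0\le\theta\le\frac1{3J}.\tag{16}$$

Write $S=\sum_t(-1)^{X^t}V_t$, where $V_t$ depends only on $X^{t-J+1},\dots,X^{t-1}$. Revealing the bits in increasing order gives $\mathbb E\exp(2\theta S-2\theta^2\sum_tV_t^2)\le1$. By Cauchy–Schwarz,
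$$\mathbb Ee^{\theta S}\le\Big(\mathbb E\exp\Big(2\theta^2\sum_tV_t^2\Big)\Big)^{1/2}.$$

Revealing the bits $X^{t-1},X^{t-2},\dots$ in decreasing order expresses $V_t$ as a sum of $J-1$ martingale differences bounded by 1. So $\mathbb Ee^{yV_t}\le e^{Jy^2/2}$ for all real $y$. Averaging this over a Gaussian $y$ gives
$$\mathbb Ee^{uV_t^2}\le(1-2uJ)^{-1/2}\le e^{2uJ}\qquad\text{for } 0\le u\le\frac1{4J}.$$

The variables $V_t$ within one residue class of $t$ modulo $J$ are independent. Hölder's inequality over the $J$ classes gives
$$\mathbb E\exp\Big(2\theta^2\sum_tV_t^2\Big)\le\prod_{t\in\mathcal T}\big(\mathbb Ee^{2J\theta^2V_t^2}\big)^{1/J}\le\exp(4\theta^2JT').$$
This proves (16).

By group privacy and convexity of KL divergence, the mutual information between $X_i$ and $(\hat D,X_{-i})$ is at most $\rho g^2$. Apply the Donsker–Varadhan inequality
$$\mathbb E_PF\le\mathrm{KL}(P\|Q)+\ln\mathbb E_Qe^F,$$
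where $P$ is their joint law, $Q$ is the product of their marginals, and $F=\theta S_i$. Under $Q$ the coefficients $A^{(i)}_{t,w}$ are independent of $X_i$, so (16) applies. Take $\theta=1/(6144J)$, which is at most $\delta/192$. With (15),
$$\rho g^2\ \ge\ \theta JT'\Big(\frac\delta{48}-2\theta\Big)\ \ge\ \frac{\theta JT'\delta}{96}\ =\ \Omega\Big(\frac{Tg}\lambda\Big).$$

Thus $\lambda g=\Omega(T/\rho)$. Since $g\le2\max\{\lambda/J,1\}$,
$$\lambda=\Omega\big(\min\{\sqrt{JT/\rho},\ T/\rho\}\big)=\Omega\big(\sqrt{JT/\rho}\big),$$
where the last step uses $J\le T$ and $\rho\le1$. As $\lambda=\alpha n$ and $J=\Theta(L)$, this proves Theorem 2. ∎
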